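\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Binary theta functions and the valence formula}
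\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product expansions of Schwagenscheidt and Williams for theta functions of binary quadratic and binary hermitian forms. It uses only the classical Jacobi theta functions, reduction of binary forms, and the valence formula for $\SL_2(\Z)$. In particular, we show without Siegel modular forms that binary theta functions are Borcherds products.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest product formulas for a modular form is Gauss's identity
\begin{align}\label{gauss}
\theta(\tau) = \sum_{n \in \Z}q^{n^2} = \prod_{n=1}^\infty\left(\frac{1+q^n}{1-q^n}\right)^{(-1)^{n+1}} \qquad \left(q = e^{2\pi i \tau}\right),
\end{align}
valid on the upper half-plane $\H$. Schwagenscheidt and Williams \cite{sw} found a formula of the same shape for the theta function of any positive definite binary quadratic form, and for certain binary hermitian forms over the Gaussian and the Lipschitz integers. They derived it from automorphic products in several variables, and asked for a more direct proof which avoids Siegel modular forms. The purpose of this note is to give such a proof.

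The three kinds of forms will be treated together, but for now we state the results only in the quadratic case. Fix a positive definite form $A(u,v) = au^2+buv+cv^2$ with $a,b,c \in \Z$, and put
\[
D = b^2-4ac, \qquad \vartheta_A(\tau) = \sum_{u,v \in \Z}q^{A(u,v)}, \qquad \frac{1}{\theta(\tau)} = \sum_{n \in \Z}c_1(n)q^n = 1-2q+4q^2-\dots
\]

\begin{theorem}[{\cite[Theorem~1.1]{sw}}]\label{theorem product intro}
If $\Im(\tau)$ is sufficiently large, then
\begin{align}\label{product}
\vartheta_A(\tau) = \prod_{n=1}^\infty\left(\frac{1+q^n}{1-q^n}\right)^{d_A(n)},
\end{align}
where the exponents are the finite sums
\[
d_A(n) = \sum_{\substack{\alpha,\beta,\gamma \in \Z \\ a\alpha+b\beta+c\gamma = n}}(-1)^{(\alpha+1)(\gamma+1)}c_1(\alpha\gamma-\beta^2).
\]
\end{theorem}

\begin{example}\label{example 15}
Take $A = [2,1,2]$, so that $D = -15$. The triples contributing to $d_A(4)$ are $(2,0,0)$, $(0,0,2)$ and $(1,0,1)$, which gives $d_A(4) = -1-1-2$. The product begins
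\[
\vartheta_A = 1+4q^2+2q^3+2q^5+\dots = \left(\frac{1+q^2}{1-q^2}\right)^{2}\left(\frac{1+q^3}{1-q^3}\right)\left(\frac{1+q^4}{1-q^4}\right)^{-4}\left(\frac{1+q^5}{1-q^5}\right)^{-3}\cdots
\]
\end{example}

In \cite{sw}, following an observation attributed there to C.F.~Hermann, the function $\vartheta_A$ is viewed as a specialization of the genus $2$ theta constant $\sum_{u,v} x^{u^2}y^{uv}t^{v^2}$. All the difficulty then lies in Borcherds' product formula for this series \cite[Section~15, Example~5]{borcherds95}, which is quoted. The usual proof of that formula continues the product to a Siegel modular form by Borcherds' theorem, compares its divisor with that of the theta constant, and applies the Koecher principle; see \cite[Section~5]{os}, and compare \cite{gc, kmy}. The hermitian cases in \cite{sw} rest on the Borcherds lift for $O(2,4)$ and $O(2,5)$.

We keep the specialization, but prove the product formula directly as an identity of formal power series. If it failed, a first incorrect coefficient would belong to a reduced binary form. The lowest term $p(y)x^nt^N$ of the error would therefore have $N \leq n$, and the exponents of $p$ would lie in $[-N/2,N/2]$. On the other hand, the valence formula forces $p$ to vanish to order at least $4n$ at $y = 1$, which is impossible. We never need to continue the product, to locate a zero, or to transform under any group larger than $\SL_2(\Z)$. Modularity in one variable is still used, so the proof is not a combinatorial one.

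Both of the main devices have a history. Writing a product as an exponential of Hecke operators goes back to Borcherds \cite{borcherds92, borcherds95}; see also Gritsenko and Nikulin \cite{gn}, and Gritsenko and Cl\'ery \cite{gc} for congruence subgroups. Playing the symmetry of a Fourier--Jacobi series against the leading Taylor coefficient of a Jacobi form (cf.\ \cite[\S 3]{ez}) is Aoki's method for proving Igusa's structure theorem \cite{aoki}; see \cite{liwang} for recent bounds of this type. The lowest Fourier--Jacobi coefficient is also examined in the proof of \cite[Proposition~4.1]{sw}, after both sides have been shown to be automorphic and to agree on the boundary. Our contribution is to show that the two devices alone prove the identity, so that the automorphic theory can be left out.

The exponents $d_A(n)$ can be recognized as coefficients of a modular form of weight $1/2$. This gives the second result, in which we put $d_A(n/2) = 0$ for odd $n$.

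\begin{theorem}[{\cite[Theorem~5.2]{sw}}]\label{theorem borcherds intro}
The function $\vartheta_A$ is the Borcherds product of a weakly holomorphic modular form $F_A = \sum_{h (2|D|)}\sum_r c_A(h,r)q^r\e_h$ of weight $1/2$, with integral coefficients, for the Weil representation of $(\Z,|D|x^2)$. If $\Im(\tau)$ is sufficiently large, then
\begin{align}\label{borcherds product}
\vartheta_A(\tau) = \prod_{n=1}^\infty(1-q^n)^{c_A(n,n^2/4|D|)}, \qquad c_A(n,n^2/4|D|) = d_A(n/2)-2d_A(n).
\end{align}
\end{theorem}

\begin{remark}
No assumption on $D$ is made here. A scalar-valued reformulation is stated in \cite[Theorem~1.4]{sw} for odd fundamental $D$. We prove it for prime $|D|$ in Corollary~\ref{corollary scalar}. With the input form specified in \cite[Remark~1.5]{sw} it is incorrect for $D = -15$ (see Section~\ref{section composite}), so for composite $|D|$ one should use Theorem~\ref{theorem borcherds intro}.
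\end{remark}

Section~\ref{section preliminaries} contains two lemmas on the theta group. In Section~\ref{section product} we use them to prove Theorem~\ref{theorem product intro} together with its hermitian analogues. Section~\ref{section borcherds} deduces Theorem~\ref{theorem borcherds intro}, again in all three cases, and Section~\ref{section counterexamples} gives two counterexamples.

\section{Preliminaries - Hecke sums and vanishing orders for the theta group}
\label{section preliminaries}

Write $e(w) = e^{2\pi i w}$ and $x = e(\tau/2)$. For $rs \in \{00,01,10\}$ let
\[
\theta_{rs}(\tau,z) = \sum_{n \in \Z+r/2}e\big(n^2\tau/2+n(z+s/2)\big).
\]
The proof of Theorem~\ref{theorem product intro} takes three classical facts for granted. The first is \eqref{gauss}. The second is Jacobi's transformation formula
\begin{align}\label{jacobi}
\theta_{rs}(-1/\tau,z/\tau) = \sqrt{\tau/i}\; e(z^2/2\tau)\,\theta_{sr}(\tau,z).
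\end{align}
Both can be found in \cite[Chapter~I]{mumford}, and together they show that the $\theta_{rs}(\tau,0)$ have no zeros in $\H$. The third is a consequence of the valence formula \cite[Chapter~VII, Theorem~3]{serre}: a non-zero modular form of weight $k$ for $\SL_2(\Z)$ vanishes at $q = 0$ to order at most $k/12$.

For $z \in \C^m$ and $\beta \in \Z^m$ we write $y_j = e(z_j)$ and $y^\beta = e(\beta\cdot z)$, and we put
\[
\xi_{rs}(\tau,z) = \prod_{j=1}^m\frac{\theta_{rs}(\tau,z_j)}{\theta_{rs}(\tau,0)}, \qquad \xi = \xi_{00}.
\]
These are holomorphic functions of $(x,z)$ for $|x| < 1$. For an integral matrix $M = \smat{a}{b}{c}{d}$ of positive determinant let
\[
(\phi|_NM)(\tau,z) = e\left(-\frac{N\det(M)\,c\,(z\cdot z)}{2(c\tau+d)}\right)\phi\left(\frac{a\tau+b}{c\tau+d},\frac{\det(M)z}{c\tau+d}\right),
\]
so that $(\phi|_NM)|_{N\det(M)}M' = \phi|_N(MM')$.

Under $|_1$ the matrix $T = \smat{1}{1}{0}{1}$ interchanges $\xi_{00},\xi_{01}$ and fixes $\xi_{10}$, while $S = \smat{0}{-1}{1}{0}$ interchanges $\xi_{01},\xi_{10}$ and fixes $\xi_{00}$. Thus $\SL_2(\Z)$ permutes $\xi_{00},\xi_{01},\xi_{10}$ exactly as it permutes the row vectors $(1,1),(1,0),(0,1)$ modulo $2$. In particular, $\xi$ is invariant under the theta group $\Gamma$, which consists of the matrices in $\SL_2(\Z)$ with odd column sums. Its right cosets are represented by $1$, $T$ and $TS$.

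Let $J_N$ be the space of holomorphic functions $\phi$ on $\H\times\C^m$ such that
\begin{enumerate}
\item $\phi|_Ng = \phi$ for all $g \in \Gamma$, and
\item $\phi|_Ng$ is bounded as $\Im(\tau) \to \infty$, locally uniformly in $z$, for each $g \in \SL_2(\Z)$.
\end{enumerate}
Then $\xi \in J_1$ and $J_NJ_{N'} \subset J_{N+N'}$. These are some of the conditions defining weak Jacobi forms of weight $0$ and index $N/2$, but we need nothing from the theory of such forms.

\begin{lemma}\label{lemma hecke}
For every $N \geq 1$ the space $J_N$ contains
\[
H_N(\tau,z) = \sum_{\substack{ad = N \\ a > 0 \text{ odd}}}\ \sum_{\substack{b \bmod 2d \\ b+d \text{ odd}}}\xi\left(\frac{a\tau+b}{d},az\right).
\]
\end{lemma}

\begin{proof}
Let $\Delta_N$ be the set of integral matrices of determinant $N$ with odd column sums. It is stable under multiplication by $\Gamma$ on either side. A primitive vector with odd sum is the first column of an element of $\Gamma$: complete it to a matrix in $\SL_2(\Z)$, and add the first column to the second if necessary. Hence each class in $\Gamma\backslash\Delta_N$ contains a matrix $\smat{a}{b}{0}{d}$ with $a,d > 0$, which is unique up to left multiplication by powers of $T^2$. This shows that $H_N = \sum_{M \in \Gamma\backslash\Delta_N}\xi|_1M$, and (1) follows.

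Any integral matrix of positive determinant lies in $\SL_2(\Z)\smat{a}{b}{0}{d}$ for some $b$ and some $a,d > 0$. So it sends $\xi$ to one of the functions $\xi_{rs}((a\tau+b)/d,az)$, which gives (2).
\end{proof}

\begin{lemma}\label{lemma vanishing}
Suppose that $\phi \in J_N$ has a Fourier expansion $\phi = p(y)x^n+O(x^{n+1})$ with a Laurent polynomial $p \neq 0$. Then $p$ vanishes to order at least $4n$ at $y = (1,\dots,1)$.
\end{lemma}

\begin{proof}
Expand $\phi$ as a Taylor series in $z$. Let $k$ be the lowest total degree that occurs, and let $f(\tau) \neq 0$ be the coefficient of a monomial of degree $k$. Then $f = O(x^n)$, and $p$ vanishes to order at least $k$. The exponential factor in the definition of $|_N$ equals $1$ at $z = 0$, so for $g = \smat{a}{b}{c}{d} \in \SL_2(\Z)$ the coefficient of the same monomial in $\phi|_Ng$ is
\[
f_g(\tau) = (c\tau+d)^{-k}f(g\tau).
\]
By (1), (2) and Cauchy's estimate, $f_g$ depends only on $\Gamma g$ and is bounded at infinity. Therefore $f\cdot f_T\cdot f_{TS}$ is a non-zero modular form of weight $3k$ for $\SL_2(\Z)$. Its first two factors are $O(x^n)$, so it is $O(q^n)$. The valence formula gives $n \leq 3k/12$.
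\end{proof}

\section{Theta constants as formal products - The proof of Theorem~\ref{theorem product intro}}
\label{section product}

For $m = 1,2,3$ let $\OO$ be the ring $\Z$, $\Z[\mathbf{i}]$, $\Z[\mathbf{i},\mathbf{j},\mathbf{k}]$, respectively. We identify it with $\Z^\kappa$, where $\kappa = 2^{m-1}$, so that the standard inner product is $u\cdot v = \Re(u\overline{v})$. Let $(\omega_1,\omega_2,\omega_3) = (1,\mathbf{i},\mathbf{j})$. For $v \in \OO$, the vectors $v_j = v\overline{\omega}_j$ with $1 \leq j \leq m$ are pairwise orthogonal of length $|v|$. Theorem~\ref{theorem product intro} only requires the case $m = \kappa = 1$, in which $v_1 = v$.

Write $\kappa/\theta^m = \sum_{n \in \Z}c_m(n)q^n$. For $\lambda = (\alpha,\beta,\gamma)$ in $\Lambda = \Z\times\Z^m\times\Z$ we put
\[
\det\lambda = \alpha\gamma-|\beta|^2, \qquad \sgn(\lambda) = (-1)^{(\alpha+1)(\gamma+1)}, \qquad \delta(\lambda) = \sgn(\lambda)c_m(\det\lambda),
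\]
and $X^\lambda = x^\alpha y^\beta t^\gamma$. Let $C$ be the set of $\lambda \in \Lambda$ with $\alpha,\gamma,\det\lambda \geq 0$. It is closed under addition, and by Bessel's inequality it contains
\[
\lambda(u,v) = \big(|u|^2,(u\cdot v_1,\dots,u\cdot v_m),|v|^2\big) \qquad (u,v \in \OO).
\]
We will compare the two formal series
\[
\Theta = \sum_{u,v \in \OO}X^{\lambda(u,v)} = \sum_{N \geq 0}\Theta_Nt^N, \qquad \Psi = \prod_{\lambda \in C\setminus\{0\}}\left(\frac{1+X^\lambda}{1-X^\lambda}\right)^{\delta(\lambda)} = \sum_{N \geq 0}\Psi_Nt^N
\]
in $\Z[y_1^{\pm1},\dots,y_m^{\pm1}][[x,t]]$. The elements of $C$ with $\gamma = 0$ are the vectors $(\alpha,0,0)$ with $\alpha \geq 0$, so \eqref{gauss} shows that
\begin{align}\label{constant term}
\Theta_0 = \Psi_0 = \theta_{00}(\tau,0)^\kappa.
\end{align}

\begin{lemma}\label{lemma symmetry}
Let $\varepsilon_j$ be the $j$-th unit vector of $\Z^m$. The coefficients of $\Theta$ and of $\Psi$ are invariant under the maps which send $(\alpha,\beta,\gamma)$ to
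\[
\big(\gamma,(\beta_1,-\beta_2,\dots,-\beta_m),\alpha\big) \qquad \text{and} \qquad (\alpha\pm2\beta_j+\gamma,\ \beta\pm\gamma\varepsilon_j,\ \gamma).
\]
\end{lemma}

\begin{proof}
In $\Theta$, replace $(u,v)$ by $(v,u)$ and by $(u\pm v_j,v)$. As for $\Psi$, the maps are automorphisms of $\Lambda$ preserving $\det$, $\sgn$ and $C$, so they permute the factors.
\end{proof}

\begin{lemma}\label{lemma coefficients}
For $N \geq 1$, both $\Theta_N/\Theta_0$ and $\Psi_N/\Psi_0$ are Fourier expansions of elements of $J_N$.
\end{lemma}

\begin{proof}
Summing over $u$ first, we get
\[
\Theta_N/\Theta_0 = \sum_{|v|^2 = N}\xi(\tau,\zeta_v), \qquad \zeta_v = z_1v_1+\dots+z_mv_m \in \C^\kappa,
\]
where $\xi$ is taken in $\kappa$ variables. Each summand lies in $J_N$, because $\zeta_v$ is linear in $z$ and $\zeta_v\cdot\zeta_v = N(z\cdot z)$.

For $\Psi$ we start from $\kappa\xi = \sum_{n,\beta}c_m(n-|\beta|^2)x^ny^\beta$. The sum of $e(nb/2d)$ over the classes $b \bmod 2d$ with $b+d$ odd vanishes unless $n = \alpha d$ for some $\alpha \in \Z$. In that case it equals $(-1)^{\alpha(d+1)}d = (-1)^{d+1}\sgn(\alpha,\beta,d)\,d$. Since $d \equiv N \pmod 2$ in the definition of $H_N$, we obtain
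\[
(-1)^{N+1}\frac{2\kappa}{N}H_N = \sum_{\substack{ad = N \\ a > 0 \text{ odd}}}\frac{2}{a}\sum_{\alpha,\beta}\delta(\alpha,\beta,d)\,x^{a\alpha}y^{a\beta}.
\]
As $\log\frac{1+X}{1-X} = \sum_{a > 0 \text{ odd}}\frac{2}{a}X^a$, the right-hand side is the coefficient of $t^N$ in $\log\Psi$. Hence
\[
\Psi/\Psi_0 = \exp\Bigg(-2\kappa\sum_{N \geq 1}H_N\frac{(-t)^N}{N}\Bigg).
\]
So $\Psi_N/\Psi_0$ is a finite linear combination of products $H_{N_1}\cdots H_{N_l}$ with $N_1+\dots+N_l = N$, and these lie in $J_N$ by Lemma~\ref{lemma hecke}.
\end{proof}

\begin{proposition}\label{proposition identity}
For $m = 1,2,3$ we have $\Theta = \Psi$.
\end{proposition}

\begin{proof}
Suppose not. Let $N$ be minimal with $\Theta_N \neq \Psi_N$, and write
\[
\Theta_N-\Psi_N = p(y)x^n+O(x^{n+1}), \qquad p \neq 0.
\]
By \eqref{constant term} we have $N \geq 1$. Let $y^\beta$ be a monomial of $p$, and apply Lemma~\ref{lemma symmetry} to $(n,\beta,N)$. The minimality of $N$ gives $n \geq N$. The minimality of $n$ gives $n\pm2\beta_j+N \geq n$, that is, $|\beta_j| \leq N/2$ for all $j$. Up to a monomial factor, $p$ is thus a non-zero polynomial of total degree at most $mN$, and so it vanishes to order at most $mN$ at $(1,\dots,1)$.

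By Lemma~\ref{lemma coefficients} we may apply Lemma~\ref{lemma vanishing} to $(\Theta_N-\Psi_N)/\Theta_0 = p(y)x^n+O(x^{n+1})$. This yields $4N \leq 4n \leq mN$, which is impossible for $m \leq 3$.
\end{proof}

From now on let $a,c \in \N$ and $b = b_1\omega_1+\dots+b_m\omega_m$ with $b_j \in \Z$ and $D = |b|^2-4ac < 0$. We identify $b$ with $(b_1,\dots,b_m)$ and put
\[
A(u,v) = a|u|^2+\Re(ub\overline{v})+c|v|^2, \qquad \vartheta_A = \sum_{u,v \in \OO}q^{A(u,v)}, \qquad \ell_A(\lambda) = a\alpha+b\cdot\beta+c\gamma.
\]
The following is Theorem~\ref{theorem product intro} for $m = 1$, and \cite[Theorem~4.2]{sw} for $m = 2,3$.

\begin{theorem}\label{theorem product}
For $n \geq 1$ the sum $d_A(n) = \sum_{\lambda \in \Lambda,\ \ell_A(\lambda) = n}\delta(\lambda)$ has finitely many non-zero terms. With these exponents, \eqref{product} holds whenever $\Im(\tau)$ is sufficiently large.
\end{theorem}

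\begin{proof}
Let $\eta = |b|/(2\sqrt{ac}) < 1$. On $C$ we have $|b\cdot\beta| \leq |b|\sqrt{\alpha\gamma} \leq \eta(a\alpha+c\gamma)$, and hence $\ell_A(\lambda) \geq (1-\eta)(\alpha+\gamma)$. So $\ell_A$ is positive on $C\setminus\{0\}$ and takes each value finitely often there. Since $\delta$ is supported on $C\cup-C$, only finitely many $\lambda$ contribute to $d_A(n)$, and they all lie in $C$. We may therefore substitute $X^\lambda \mapsto q^{\ell_A(\lambda)}$ in Proposition~\ref{proposition identity}. As $\ell_A(\lambda(u,v)) = A(u,v)$, this proves \eqref{product} in $\Z[[q]]$.

The series $\log\vartheta_A = \sum_{n \geq 1}l(n)q^n$ converges near $q = 0$, so $|l(n)| \leq R^n$ for some $R \geq 1$. M\"obius inversion of $nl(n) = 2\sum_{k \mid n,\ k \text{ odd}}(n/k)d_A(n/k)$ gives $|d_A(n)| \leq nR^n$. Thus the product converges locally uniformly for $|q| < 1/R$, and its limit is $\vartheta_A$.
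\end{proof}

\section{The input form of weight $1/2$ - The proof of Theorem~\ref{theorem borcherds intro}}
\label{section borcherds}

It remains to realize the numbers $d_A(n/2)-2d_A(n)$ as Fourier coefficients. The form $F_A$ and its construction, a trace followed by a theta contraction, are taken from \cite{sw}. We include a complete verification, in which the trace is reduced to two finite Fourier transforms.

Let $(L,Q)$ be an even lattice of signature $(b^+,b^-)$ with dual $L'$ and bilinear form $(\cdot,\cdot)$. Let $\FT\e_\lambda = \sum_{\nu}e((\lambda,\nu))\e_\nu$ be the Fourier transform on $\C[L'/L]$. Through the Weil representation, $\Mp_2(\Z)$ acts from the right in weight $k$ on functions $G = \sum_\lambda G_\lambda\e_\lambda$. The standard lifts of $T$ and $S$ act by
\[
G|T = \sum_{\lambda \in L'/L}e(-Q(\lambda))G_\lambda(\tau+1)\e_\lambda, \qquad G|S = \tau^{-k}\,\frac{e((b^+-b^-)/8)}{\sqrt{|L'/L|}}\,\FT G(-1/\tau).
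\]
We write $M^!_{k,L}$ for the invariant functions which are holomorphic on $\H$ and meromorphic at $\infty$.

Equip $K = 4\Z\times(2\Z)^m\times4\Z$ with $Q = \frac14\det$. This is an even lattice of signature $(1,m+1)$ with $K' = \Lambda$ and $|\Lambda/K| = 2^{m+4}$. Let $\mu = (2,(1,\dots,1),2)$ and
\[
\psi = \Big(\sum_{n \geq 0}q^{(n+1/2)^2}\Big)^{-m} = \sum_r c_\psi(r)q^r \in q^{-m/4}\Z[[q^2]].
\]

\begin{lemma}\label{lemma input}
There is a form $F \in M^!_{-m/2,K}$ whose coefficient at $q^r\e_\lambda$, for $r \in Q(\lambda)+\Z$, is
\[
c_F(\lambda,r) = \sgn(\lambda/2)c_m(r)-2\sgn(\lambda)c_m(4r)+c_\psi(r).
\]
Here the first term is omitted unless $\lambda \in 2\Lambda$, and the last unless $\lambda \in \mu+K$.
\end{lemma}

\begin{proof}
In weight $-m/2$ we have $G|S = \frac14\sqrt{\tau/2i}^{\,m}\FT G(-1/\tau)$, and \eqref{jacobi} gives
\[
\theta(-1/\tau) = \sqrt{\tau/2i}\;\theta(\tau/4), \qquad \theta\Big(\frac12-\frac{1}{4\tau}\Big) = 4\sqrt{\tau/2i}\,\sum_{n \geq 0}q^{(n+1/2)^2}.
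\]
Put $f = \kappa/\theta^m$ and
\[
G = f\sum_{\lambda \in 2\Lambda/K}\sgn(\lambda/2)\e_\lambda = f\cdot\big(-\e_0+\e_{(2,0,0)}+\e_{(0,0,2)}+\e_{(2,0,2)}\big).
\]
Using $-1+(-1)^\gamma+(-1)^\alpha+(-1)^{\alpha+\gamma} = -2\sgn(\lambda)$, then $\sgn(\lambda)e(-2Q(\lambda)) = -e((\lambda,\mu))$, and finally $\FT^2\e_\mu = 2^{m+4}\e_\mu$, we find in turn
\[
G|S = -\frac12f\Big(\frac{\tau}{4}\Big)\sum_{\lambda \in \Lambda/K}\sgn(\lambda)\e_\lambda, \qquad G|ST^2 = \frac12f\Big(\frac{\tau+2}{4}\Big)\FT\e_\mu, \qquad G|ST^2S = \psi\,\e_\mu.
\]
The function $G$ is fixed by $T$, and by $S^2$, which acts as $\e_\lambda \mapsto \e_{-\lambda}$. By the first formula it is also fixed by $ST^4S^{-1}$. These three elements generate the preimage of $\Gamma_0(4)$ in $\Mp_2(\Z)$. Hence the sum over its six cosets,
\[
F = G+\sum_{j=0}^3G|ST^j+G|ST^2S,
\]
lies in $M^!_{-m/2,K}$. Its three parts give the three terms of $c_F(\lambda,r)$.
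\end{proof}

For $\lambda \in \mu+K$ we have $\det\lambda \equiv 4-m \pmod 8$, so that $c_\psi(Q(\lambda)) = 0$. Putting $\delta(\lambda/2) = 0$ for $\lambda \notin 2\Lambda$, we conclude that
\begin{align}\label{exponents}
c_F(\lambda,Q(\lambda)) = \delta(\lambda/2)-2\delta(\lambda) \qquad (\lambda \in \Lambda).
\end{align}

The vector $\lambda_A = (4c,-2b,4a) \in K$ satisfies $Q(\lambda_A) = |D|$ and $(\lambda,\lambda_A) = \ell_A(\lambda)$. Let $P = \Z\lambda_A$, and identify $h \in \Z/2|D|\Z$ with $h\lambda_A/2|D| \in P'/P$. The case $m = 1$ of the next result is Theorem~\ref{theorem borcherds intro}.

\begin{theorem}\label{theorem borcherds}
For $m = 1,2,3$, the series
\begin{align}\label{FA}
F_{A,h} = \sum_r c_A(h,r)q^r = \sum_{\substack{\lambda \in \Lambda \\ \ell_A(\lambda) = h}}q^{h^2/4|D|-Q(\lambda)}F_\lambda
\end{align}
are the components of a form $F_A \in M^!_{1/2,P}$ with integral coefficients. Its Borcherds product is $\vartheta_A$, and \eqref{borcherds product} holds for sufficiently large $\Im(\tau)$.
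\end{theorem}

\begin{proof}
We use the two standard facts behind the theta contraction of \cite{ma}. First, if $L \subset K$ has finite index, then $\sum_{\lambda \in K'/L}F_\lambda\e_\lambda$ is a modular form of the same weight for $L$. Secondly, if $W$ is an even negative definite lattice of rank $w$, then $\sum_{\nu \in W'}q^{-Q(\nu)}\e_\nu$ is a modular form of weight $w/2$ for the dual of the Weil representation of $W$ (see \cite[Theorem~4.1]{borcherds98}).

Take $W = K\cap\lambda_A^\perp$ and $L = P\oplus W$, and pair these two forms over $\C[W'/W]$. The result lies in $M^!_{1/2,P}$. Its $h$-th component is the sum of $q^{-Q(\nu)}F_\lambda$ over those $\nu \in W'$ for which $\lambda = h\lambda_A/2|D|+\nu$ belongs to $\Lambda$. These $\lambda$ are exactly the vectors in $\Lambda$ with $\ell_A(\lambda) = h$, and $Q(\nu) = Q(\lambda)-h^2/4|D|$. So this component is \eqref{FA}. Its coefficients are integers, and by \eqref{exponents}
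\[
c_A(n,n^2/4|D|) = \sum_{\ell_A(\lambda) = n}c_F(\lambda,Q(\lambda)) = d_A(n/2)-2d_A(n) \qquad (n \geq 1).
\]
Since $\frac{1+q^n}{1-q^n} = \frac{1-q^{2n}}{(1-q^n)^2}$, Theorem~\ref{theorem product} now gives \eqref{borcherds product}.

Finally we check the normalization. The Borcherds product of $F_A$ is $q^\varrho$ times the product in \eqref{borcherds product}, where the Weyl vector $\varrho$ makes it modular for $\Gamma_0(|D|)$ with some weight and multiplier system (\cite[Theorem~13.3]{borcherds98}, \cite[Theorem~6.1]{bo}). The theta function $\vartheta_A$ is modular as well. Hence $q^\varrho$ transforms with some weight $k$ under $\tau \mapsto \tau/(M\tau+1)$, for some $M \geq 1$. Logarithmic differentiation gives $2\pi i\varrho\,((M\tau+1)^{-2}-1) = kM/(M\tau+1)$, and letting $\tau \to i\infty$ shows that $\varrho = 0$.
\end{proof}

\begin{remark}
Borcherds' theorem entered only in the last paragraph, for signature $(2,1)$, and none of the product formulas depends on it. It also says that the zeros of a Borcherds product in $\H$ are CM points, so we recover this property of $\vartheta_A$.
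\end{remark}

\begin{corollary}\label{corollary scalar}
The function $\sum_{h (2|D|)}F_{A,h}(4|D|\tau) = \sum_nc_A(n)q^n$ is a weakly holomorphic modular form of weight $1/2$ for $\Gamma_0(4|D|)$. Put $\tilde{c}_A(n) = c_A(n)$ if $D \mid n$, and $\tilde{c}_A(n) = c_A(n)/2$ otherwise. If $|D|$ is prime, then all $\tilde{c}_A(n)$ are integers, and $\vartheta_A = \prod_{n \geq 1}(1-q^n)^{\tilde{c}_A(n^2)}$ for sufficiently large $\Im(\tau)$.
\end{corollary}

\begin{proof}
The series $\theta_h = \sum_{n \equiv h (2|D|)}q^{n^2/4|D|}$ are also the components of a form in $M^!_{1/2,P}$. Those with $0 \leq h \leq |D|$ have distinct leading exponents, so all linear relations among the $\theta_h$ follow from $\theta_h = \theta_{-h}$. The $F_{A,h}$ satisfy these relations too. Therefore $\sum_hF_{A,h}$ transforms like $\sum_h\theta_h = \theta(\tau/4|D|)$ under the matrices in $\SL_2(\Z)$ whose upper right entry is divisible by $4|D|$. This is the first claim.

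If $|D|$ is prime and $h^2 \equiv n \pmod{4|D|}$, then $\pm h$ are the only solutions modulo $2|D|$, and they coincide exactly when $D \mid n$. Hence $\tilde{c}_A(n) = c_A(h,n/4|D|)$. If there is no solution, then $c_A(n) = 0$. The remaining claims now follow from Theorem~\ref{theorem borcherds}.
\end{proof}

\section{Product formulas that do not hold}
\label{section counterexamples}

We end with two examples which show that the hypotheses of Proposition~\ref{proposition identity} and Corollary~\ref{corollary scalar} cannot be dropped.

\subsection{The full quaternionic theta constant}
Take $m = \kappa = 4$, $\OO = \Z[\mathbf{i},\mathbf{j},\mathbf{k}]$ and $\omega_4 = \mathbf{k}$. The two lemmas of Section~\ref{section product} remain true, but the inequality $4N \leq mN$ is no longer a contradiction, and in fact $\Theta \neq \Psi$. The vector $\lambda = (2,(1,1,1,1),2)$ is primitive and has $\det\lambda = 0$, so it is not a sum of two non-zero elements of $C$. Its coefficient in $\Psi$ is therefore $2\delta(\lambda) = -8$, whereas $\Theta$ has no negative coefficients.

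\subsection{Composite discriminants}\label{section composite}
Let $A = [2,1,2]$ and $D = -15$. The scalar-valued form of Corollary~\ref{corollary scalar} is the one written out in \cite[Remark~1.5]{sw}. The solutions of $h^2 \equiv 1 \pmod{60}$ are $h \equiv \pm1,\pm11 \pmod{30}$, so
\[
c_A(1) = 2c_A(1,1/60)+2c_A(11,1/60).
\]
By Example~\ref{example 15}, the exponent of $1-q$ in $\vartheta_A$ is $c_A(1,1/60) = 0$. By \eqref{FA}, the number $c_A(11,1/60)$ is the sum of $c_F(\lambda,Q(\lambda)-2)$ over the solutions of $2\alpha+\beta+2\gamma = 11$. A non-zero term requires $\det\lambda \geq 7$, which leaves $(3,-1,3)$, $(2,-1,4)$ and $(4,-1,2)$. The first contributes $-2$. The other two have $\det\lambda = 7$ and do not lie in $\mu+K$, so they contribute $0$. Thus $\tilde{c}_A(1) = -2$, which is not the exponent of $1-q$.

\end{document}
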